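# Sharp Conditions for the Chi-Square Test of the Latent Dimension in Spatial Blind Source Separation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $p$ spatial fields that are a linear mixture of $q$ signals and $p-q$ white noises, observed at $n$ sites. Muehlmann, Bachoc, Nordhausen and Yi proposed a chi-square test for $q$ and justified it for fixed $p$ on a growing domain. We prove that the same statistic has the same calibration for general designs, non-stationary signals of vanishing strength, and diverging $p$ and $q$. On a growing domain the admissible range is $p(q+1)=o(n)$, and this range cannot be enlarged. Finite variance of the noise suffices for fixed $p$, while four moments suffice, and are needed, for the whole range. On a fixed domain the test is valid with shrinking kernels and fails with fixed ones. We also obtain a consistent estimator of $q$, which for bounded $q$ works down to the order of the detection boundary.

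## 1 Introduction

Geochemical and ecological surveys record dozens of variables at each site, and a joint model for all their cross-covariances is hard to fit. Spatial blind source separation (SBSS), due to Nordhausen et al. (2015) and Bachoc et al. (2020), instead writes the $p$ observed fields as a linear mixture of $p$ unrelated latent fields. Often only $q$ of these have spatial structure, and the other $m=p-q$ are white noise. One then wants to know $q$.

Muehlmann, Bachoc, Nordhausen and Yi (2020, 2024), henceforth MBNY, adapted a time series test of Virta and Nordhausen (2021) to this problem. Their statistic $t_q$ comes from a joint diagonalization of $k$ local covariance matrices, and their main result is that it converges to $\chi^2_{km(m+1)/2}$. Their preprint, whose numbering we follow, assumes fixed $p$, uniformly separated sites, and stationary Gaussian fields with summable covariances and non-vanishing signal strength. It leaves fixed-domain asymptotics open. The journal version relaxes Gaussianity but, to our knowledge, keeps the fixed-$p$, increasing-domain framework.

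Zhang, Hao and Yao (2022) allow $p=o(n)$ in SBSS with sub-Gaussian fields, but study estimation of the mixing matrix. High-dimensional white noise tests, such as those of Li et al. (2019) and Chang et al. (2026), treat time series with $q=0$ and use other statistics.

We prove a single limit theorem (Proposition 3.1) in which the sites, kernels and signals enter only through a few matrix norms. It has the following consequences.

1. On a growing domain, the calibration holds for $p(q+1)=o(n)$. For each sequence with $q\ge1$ and $p\le n/4$ outside this range, it fails in a Gaussian model.
2. For fixed $p$, finite variance of the noise is enough. For bounded $q$ and noise with $\kappa\in(2,4]$ moments, the range is $p=o(n^{\kappa/2-1})$, and this is sharp.
3. The signal strength $\lambda$ may vanish. For bounded $q$ we need $n\lambda^2/p\to\infty$, and no test can detect a signal when $n\lambda^2/p\to0$.
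4. On a fixed domain in $\mathbb R^d$, with kernels of bandwidth $h$, the calibration holds for fixed $q$ when $ph^d\to0$. It fails for fixed $h$.

The proof has two parts. The first is a perturbation bound for the global joint diagonalizer. Unlike the expansions of Cardoso (1994) and Kuleshov et al. (2015), it needs no gaps between the signals, and unlike the argument of Virta and Nordhausen (2021), it is uniform in the dimension. The second part treats the whitening exactly, through a Gram–Schmidt martingale. This device comes from Girko's work on random determinants; see Bao et al. (2015). We also need a version of a norm bound of Vershynin (2011) under fewer moments, which we prove by Lindeberg replacement as in Chatterjee (2006).

Section 2 gives the model and the statistics, Section 3 the results, and Section 4 what remains open. All proofs are in the appendices.

## 2 Setup and Model

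We observe
$$\mathbf x(\mathbf s)=\boldsymbol\mu+\Omega\,\mathbf z(\mathbf s)$$
at sites $\mathbf s_1,\dots,\mathbf s_n\in\mathbb R^d$. The mean $\boldsymbol\mu$ and the invertible $p\times p$ matrix $\Omega$ are unknown. The first $q$ components of $\mathbf z$ are signals and the last $m=p-q\ge1$ are noise. The number $k$ of kernels $f_1,\dots,f_k$ is fixed. Everything else may depend on $n$.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_t$ for the operator, Frobenius and Schatten norms, $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius inner product, and $|\cdot|$ for the Euclidean norm.

Let $W_\ell$ be the matrix $(f_\ell(\mathbf s_i-\mathbf s_j))_{i,j}$ divided by its Frobenius norm. Let $X$ be the $n\times p$ data matrix with centered columns. The local covariance matrices of MBNY are
$$\widehat M(f_0)=n^{-1}X^TX,\qquad \widehat M(f_\ell)=n^{-1/2}X^TW_\ell X .$$
For $\widehat\Gamma$ with $\widehat\Gamma\widehat M(f_0)\widehat\Gamma^T=I_p$, put $\widehat D_\ell=\widehat\Gamma\widehat M(f_\ell)\widehat\Gamma^T$. Choose any such $\widehat\Gamma$ that maximizes $\sum_j\sum_\ell\widehat D_{\ell,jj}^2$, with its rows ordered so that $\sum_\ell\widehat D_{\ell,jj}^2$ is non-increasing in $j$. The statistic for the hypothesis that there are $r$ signals is
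$$t_r=\frac n2\sum_{\ell=1}^k\sum_{i,j>r}\widehat D_{\ell,ij}^2 .$$

We also consider the statistic $t_r^{e}$ given by the same formula when $\widehat\Gamma$ instead makes $\sum_\ell\widehat D_\ell^2$ diagonal with non-increasing entries. This is the unmixing estimator of Zhang, Hao and Yao (2022). For $k=1$ the two statistics coincide.

Let $Z$ be the $n\times q$ matrix of centered signal values, assumed to have rank $q$ with probability tending to one. Let the columns of $Q$ be an orthonormal basis of its column space. Let $\Pi$ be the projection onto the orthogonal complement of $\mathbf 1=(1,\dots,1)^T$ and these columns. With $S_\ell=nQ^TW_\ell Q$, define
$$\rho=\max_\ell\|W_\ell\|,\qquad \gamma^2=\lambda_{\min}\Big(\sum_\ell S_\ell^2\Big),\qquad b=\sqrt n\max_\ell\|\Pi W_\ell Q\|,\qquad \eta^2=\min\sum_\ell\|S_\ell-\Lambda_\ell\|_F^2 .$$
The last minimum is over commuting symmetric matrices $\Lambda_1,\dots,\Lambda_k$. If $q=0$, set $\gamma=\infty$ and $b=\eta=0$.

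Here $\rho$ measures how local the kernels are. We always have $n^{-1/2}\le\rho\le1$, and $\rho^2\asymp N/n$ for an indicator kernel that gives each site about $N$ neighbors. The number $\gamma$ is the strength of the weakest signal. The number $b\le\sqrt n\rho$ measures how far the kernels move the signals out of their span.

## 3 Theory and Methodology

### 3.1 Asymptotic Tests for Dimension

Sites and signals may be random, and limits in the following conditions are in probability.

**Condition 1.** Each $f_\ell$ is symmetric with $f_\ell(\mathbf 0)=0$, and $\langle W_\ell,W_{\ell'}\rangle=I(\ell=\ell')$.

**Condition 2.** The $nm$ noise values are independent, with mean $0$ and variance $1$. They are independent of the sites and the signals.

**Condition 3.** One of the following holds.

- (i) $m$ is bounded and the squared noise values are uniformly integrable.
- (ii) For some $\kappa\in(2,4]$, the noise values have uniformly bounded absolute moments of order $\kappa$, and $m\rho^{\kappa-2}\to0$ and $m(q+1)=O(p^{\kappa/2})$.

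**Condition 4.** $p(q+1)\rho^2\to0$.

**Condition 5.** $\sqrt{pq}\,(1+b^2)/\gamma\to0$.

**Condition 6.** $P(\eta\le c_k\gamma)\to1$, where $c_k>0$ is the constant of Lemma A.1.

Condition 1 holds for kernels with disjoint supports, and overlapping kernels can be orthonormalized first. The last requirement of Condition 3(ii) is automatic if $\kappa=4$ or if $q$ is bounded. Condition 5 follows from Condition 4 when $\gamma\asymp n\rho$. Condition 6 is automatic if $k=1$ or $q\le1$.

Put $\nu=km(m+1)/2$. We say that a statistic $t$ is *calibrated* if
$$\sup_x\big|P(t\le x)-P(\chi^2_\nu\le x)\big|\to0 .$$

**Proposition 3.1.** *Under Conditions 1–5, $t_q^e$ is calibrated. Under Conditions 1–6, $t_q$ is calibrated.*

The signals need not be stationary, mixing, mutually independent or distinguishable from each other. If the mean is known and the data are centered at it, the same proof applies with $\mathbf 1$ omitted from the definition of $\Pi$.

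### 3.2 Increasing and Fixed Domains as Special Examples

First let the sites be deterministic with $\rho^2=O(1/n)$. This follows from Conditions 4, 6 and 7 of MBNY, which make the absolute row sums of each kernel matrix bounded and its squared Frobenius norm of order $n$. Let $z_a\in\mathbb R^n$ hold the values of signal $a$, with mean zero and unit variances. Put
$$M_\ell=\operatorname{diag}\big(n^{-1/2}\,\mathbb E z_a^TW_\ell z_a\big)_{a\le q},\qquad \lambda^2=\min_{a\le q}\sum_\ell M_{\ell,aa}^2,$$
with $\lambda=1$ if $q=0$. MBNY assume $\liminf\lambda>0$.

**Corollary 3.1.** *Assume Conditions 1 and 2 and $\rho^2=O(1/n)$. Both statistics are calibrated in each of the following cases.*

*(a) The dimension $p$ is fixed, Condition 3(i) holds, $\liminf\lambda>0$, and $Z^TZ/n-I_q$ and $n^{-1/2}Z^TW_\ell Z-M_\ell$ tend to zero in probability.*

*(b) The signals are independent. The quantities $\|\operatorname{Cov}(z_a)\|$ and $\operatorname{Var}(z_a^TKz_a)$, for $K\in\{n^{-1/2}I_n,W_1,\dots,W_k\}$, are uniformly bounded. The noise has bounded fourth moments, and*
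$$p(q+1)=o(n\lambda^2).$$
*For bounded $q$, bounded moments of order $\kappa\in(2,4)$ suffice in (b) if also $p=o(n^{\kappa/2-1})$.*

Each case contains the main result of the MBNY preprint. Case (a) asks for no rate of convergence, so it permits long-range dependence.

Now let the sites be independent draws from a bounded density $\pi$ on $\mathbb R^d$. Take ring kernels $f_\ell(\mathbf u)=I(hr_{\ell-1}<|\mathbf u|\le hr_\ell)$, where $0\le r_0<\dots<r_k$ are fixed.

**Corollary 3.2.** *Let the signals be a fixed $q$-variate field, independent of the sites, with bounded measurable paths. Suppose that $1,z_1,\dots,z_q$ are almost surely linearly independent in $L^2(\pi)$. Assume Condition 2, $nh^d/\log n\to\infty$ and $ph^d\to0$. If Condition 3(i) holds, or the noise has bounded fourth moments, then both statistics are calibrated.*

### 3.3 Sharpness of the Conditions

The *paired design* has even $n$, sites $3j$ and $3j+1$ on the line for $j\le n/2$, and the single kernel $I(|u|=1)$. It has $\rho=n^{-1/2}$.

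**Proposition 3.2.**

*(a) (Design.) Assume Condition 1, deterministic sites, Gaussian noise, $q=0$ and fixed $p$. Then $t_0$ is calibrated if and only if $\rho\to0$.*

*(b) (Dimension.) Take the paired design, $q\ge1$ and $p\le n/4$. There is a Gaussian model with independent components, $\gamma=\sqrt n$ and $b=\eta=0$, in which $t_q$ is calibrated if and only if $pq=o(n)$.*

*(c) (Moments.) Let $2<\kappa<4$, $q=0$, $p=o(n)$ and $\liminf p/n^{\kappa/2-1}>0$. There are designs with $\rho^2=2/n$, and noise with bounded moments of order $\kappa$, for which $t_0$ is not calibrated.*

*(d) (Strength.) Take the paired design, $p\le n$ and $n\lambda^2=o(p)$. Consider any test of $q=0$ against one Gaussian signal of strength $\lambda$ with unknown orthogonal $\Omega$. The sum of its worst-case error probabilities is at least $1-o(1)$.*

*(e) (Commutation.) There is a model with $p=3$ and $q=k=2$ that satisfies Conditions 1–5 and has $P(t_2=0)\to1$.*

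For a ring kernel, $\rho\ge\mathbf 1^TW_\ell\mathbf 1/n$, which is the square root of the proportion of pairs of sites in the ring. By (a), fixed ring kernels on a fixed domain therefore do not give a calibrated test. By (b), the product $pq$ matters and not only $p$. In the data example of MBNY, $p=30$, $n=594$ and the estimate of $q$ is at least $14$, so $pq/n$ is not small.

### 3.4 Estimation of the Number of Signal Components

Let $\hat q$ be the smallest $r\in\{0,\dots,p-1\}$ for which $t_r$ does not exceed the $1-\alpha_n$ quantile of $\chi^2_{k(p-r)(p-r+1)/2}$. Set $\hat q=p$ if there is no such $r$.

**Proposition 3.3.** *Assume Conditions 1–6, $\alpha_n\to\alpha\in[0,1)$ and $p\log(1/\alpha_n)/\gamma^2\to0$. Then $P(\hat q<q)\to0$ and $P(\hat q=q)\to1-\alpha$.*

Thus $\hat q$ is consistent when $\alpha_n\to0$ slowly. In Corollary 3.1(b) with bounded $q$, this needs only $n\lambda^2/p\to\infty$, which is the best possible order by Proposition 3.2(d).

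## 4 Concluding Remarks

The chi-square calibration is governed by the locality of the kernels, the product $p(q+1)$ and the strength of the weakest signal. Apart from part (a), Proposition 3.2 shows sharpness by examples, so particular models may be calibrated beyond our conditions.

Two questions of sharpness remain. We do not know whether the requirement $m(q+1)=O(p^{\kappa/2})$ is needed when $\kappa<4$ and both $m$ and $q$ diverge. We have also not shown that $pq=o(n\lambda^2)$ is necessary when $q\to\infty$ and $\lambda\to0$ together. As in MBNY, $k$ is fixed and the joint diagonalizer is a global maximizer.

## Appendix A. Perturbation of the Diagonalizers

Let $E=(e_1,\dots,e_m)$ be the $n\times m$ noise matrix, and let $U=(u_1,\dots,u_m)$ be the Gram–Schmidt orthonormalization of $\Pi E$. Step 1 of Lemma B.3 shows that $\Pi E$ has full rank with probability tending to one. The columns of $(Q,U)$ then form an orthonormal basis of the column space of $X$, whatever $\Omega$ is. Hence $\sqrt n\widehat D_\ell=V^TA_\ell V$ for an orthogonal $V$, where
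$$A_\ell=\begin{pmatrix}S_\ell&B_\ell^T\\B_\ell&N_\ell\end{pmatrix},\qquad B_\ell=nU^TW_\ell Q,\qquad N_\ell=nU^TW_\ell U .$$
Put $\beta=\max_\ell\|B_\ell\|$ and $\delta=\beta+\max_\ell\|N_\ell\|$. In this appendix, $C$ depends only on $k$.

**Lemma A.1.** *There is $c_k>0$ with the following property. Suppose that $q\ge1$ and $\sqrt q\,\delta\le c_k\gamma$. Let $t=t_q^e$, or let $t=t_q$ and $\eta\le c_k\gamma$. Then there are matrices $F_{\ell ij}=F_{\ell ji}^T$, depending only on $S_1,\dots,S_k$ and of norm at most $C/\gamma$, such that*
$$\widetilde N_\ell=N_\ell+\sum_{i,j=1}^kB_iF_{\ell ij}B_j^T$$
*satisfies, with $\tilde\delta=\max_\ell\|\widetilde N_\ell\|$,*
$$\Big|2t-\sum_\ell\|\widetilde N_\ell\|_F^2\Big|\le C\Big(\frac{\tilde\delta^2q\beta^2}{\gamma^2}+\frac{\tilde\delta\sqrt{q\wedge m}\,\beta^2}{\gamma}+\frac{\beta^4}{\gamma^2}\Big).\tag{A.1}$$
*In the second case, also $t_{q-1}\ge t_q+\gamma^2/8$.*

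### Proof of Lemma A.1

Split $V=(V_1,V_0)$ after column $q$. Let $V_{11}$ and $\Theta$ be the first $q$ rows of $V_1$ and $V_0$, and let $R$ be the last $m$ rows of $V_0$. Put $\widehat N_\ell=V_0^TA_\ell V_0$, so that $2t=\sum_\ell\|\widehat N_\ell\|_F^2$.

For $t_q^e$, take $\Lambda_\ell=S_\ell$. For $t_q$, take the commuting family that attains $\eta$, and choose $Q$ so that this family is diagonal. Define
$$\Psi=\Big(\sum_\ell\Lambda_\ell^2\Big)^{1/2},\qquad\Phi_\ell=\Psi^{-1}\Lambda_\ell,\qquad \bar B=\sum_\ell B_\ell\Phi_\ell^T,\qquad \mathcal E=\Psi\Theta+\bar B^TR .$$
Then $\|\Psi^{-1}\|\le2/\gamma$, and $\|\Phi_\ell\|\le1$ because $\sum_\ell\Phi_\ell\Phi_\ell^T=I$. We will show that
$$\|\mathcal E\|_F\le\beta .\tag{A.2}$$

*Step 1: (A.2) implies (A.1).* By (A.2), $\|\Psi\Theta\|\le C\beta$ and $\|\Theta\|\le C\beta/\gamma$. Substitute $\Theta=\Psi^{-1}(\mathcal E-\bar B^TR)$ in the middle three terms of
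$$\widehat N_\ell=R^TN_\ell R+R^TB_\ell\Theta+\Theta^TB_\ell^TR+\Theta^T\Lambda_\ell\Theta+\Theta^T(S_\ell-\Lambda_\ell)\Theta .$$
This gives $\widehat N_\ell=R^T\widetilde N_\ell R+\mathcal D_\ell$, where
$$\widetilde N_\ell=N_\ell-B_\ell\Psi^{-1}\bar B^T-\bar B\Psi^{-1}B_\ell^T+\bar B\Phi_\ell\Psi^{-1}\bar B^T$$
has the required form. The remainder $\mathcal D_\ell$ is a sum of boundedly many matrices of rank at most $q\wedge m$ and Frobenius norm at most $C\beta^2/\gamma$. Therefore
$$\big|\|\widehat N_\ell\|_F^2-\|R^T\widetilde N_\ell R\|_F^2\big|\le2\tilde\delta\|\mathcal D_\ell\|_1+\|\mathcal D_\ell\|_F^2$$
is bounded by the last two terms of (A.1). Finally, $0\preceq I-RR^T\preceq I$, and this matrix has trace $\|\Theta\|_F^2$. So $\|R^T\widetilde N_\ell R\|_F^2$ differs from $\|\widetilde N_\ell\|_F^2$ by at most $2\tilde\delta^2\|\Theta\|_F^2$, which gives the first term.

*Step 2: (A.2) for $t_q^e$.* We have $\sum_\ell A_\ell^2V_0=V_0\Sigma$, with $\|\Sigma\|\le k\delta^2$ by the min-max principle. The first $q$ rows of this identity read
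$$\Psi\mathcal E=\Theta\Sigma-\sum_\ell B_\ell^T(B_\ell\Theta+N_\ell R).$$
So $\|\mathcal E\|\le C(\delta^2\|\Theta\|+\beta\delta)/\gamma$. Also $\|\Theta\|\le C(\|\mathcal E\|+\beta)/\gamma$. For small $c_k$ it follows that $\|\mathcal E\|\le C\beta\delta/\gamma$, and then $\|\mathcal E\|_F\le\sqrt q\|\mathcal E\|\le\beta$.

*Step 3: a global bound for the joint diagonalizer.* From now on $t=t_q$. Write $\operatorname{off}M=M-\operatorname{diag}M$, so that $V$ minimizes $\sum_\ell\|\operatorname{off}V^TA_\ell V\|_F^2$.

Let $\|M\|_{[q]}$ be the Euclidean norm of the $q$ largest singular values of $M$. This norm is orthogonally invariant and does not increase under compression or under $\operatorname{diag}$. If $K$ has rank at most $2q$, then $|\langle K,M\rangle|\le\sqrt2\|K\|_F\|M\|_{[q]}$ and $\|K\|_F\le\sqrt2\|K\|_{[q]}$. If $K$ has rank at most $q$, then $\|KM\|_F\le\|K\|\|M\|_{[q]}$.

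Put $\Lambda_\ell^+=\Lambda_\ell\oplus0$, $\Xi_\ell=A_\ell-\Lambda_\ell^+$ and $\Xi_\ell^V=V^T\Xi_\ell V$. Define
$$\xi^2=\sum_\ell\|\Xi_\ell\|_{[q]}^2,\qquad O_\ell=\operatorname{off}V^T\Lambda_\ell^+V,\qquad \chi^2=\sum_\ell\|O_\ell\|_F^2 .$$
Since $\xi\le\eta+\sqrt{kq}\,\delta$, we may assume $\eta+\xi\le\gamma/100$. We claim that $\chi\le9\xi$.

Write $V^T\Lambda_\ell^+V=D_1+D_2+O_\ell$, where $D_1$ holds the $q$ diagonal entries of largest modulus and $D_2$ holds the others. The left side has rank at most $q$, so the Eckart–Young theorem applied to $D_1+D_2$ gives $\|D_2\|_F\le\|O_\ell\|_F$. Thus $O_\ell+D_2$ has rank at most $2q$ and Frobenius norm at most $\sqrt2\|O_\ell\|_F$. Hence
$$|\langle O_\ell,\operatorname{off}\Xi_\ell^V\rangle|=|\langle O_\ell+D_2,\operatorname{off}\Xi_\ell^V\rangle|\le4\|O_\ell\|_F\|\Xi_\ell\|_{[q]} .$$

Multiply $V$ on the left by at most $q$ reflections to obtain a matrix $V'$ whose first $q$ columns are the first $q$ coordinate vectors. Then $V'^T\Lambda_\ell^+V'$ is diagonal, and $\Xi_\ell^V-\Xi_\ell^{V'}$ has rank at most $2q$. Since $\Xi_\ell^V$ and $\Xi_\ell^{V'}$ have equal Frobenius norms,
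$$\|\operatorname{off}\Xi_\ell^{V'}\|_F^2-\|\operatorname{off}\Xi_\ell^V\|_F^2\le2\langle\operatorname{diag}\Xi_\ell^V,\ \Xi_\ell^V-\Xi_\ell^{V'}\rangle\le8\|\Xi_\ell\|_{[q]}^2 .$$
Comparing the criterion at $V$ and at $V'$ gives $\chi^2\le8\chi\xi+8\xi^2$. This proves the claim.

*Step 4: the ordering separates signal from noise.* Let $\lambda_a$, $\bar\lambda_j$ and $d_j$ be the vectors in $\mathbb R^k$ that collect, over $\ell$, the diagonal entries of $\Lambda_\ell^+$, $V^T\Lambda_\ell^+V$ and $V^TA_\ell V$. Then $|\lambda_a|\ge0.99\gamma$ for $a\le q$, $\lambda_a=0$ for $a>q$, and $|d_j-\bar\lambda_j|\le\xi$. Moreover,
$$\chi^2=\sum_{a,j}V_{aj}^2|\lambda_a-\bar\lambda_j|^2 .\tag{A.3}$$
So each $\bar\lambda_j$ lies within $\chi$ of some $\lambda_a$. It follows that either $|\bar\lambda_j|\ge0.9\gamma$ or $|\bar\lambda_j|\le0.09\gamma$.

Let $\mathcal J$ be the set of indices of the first kind. Orthogonality of $V$ gives
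$$\#\mathcal J-q=\sum_{j\in\mathcal J,\,a>q}V_{aj}^2-\sum_{j\notin\mathcal J,\,a\le q}V_{aj}^2 .$$
By (A.3), both sums are below $1$, so $\#\mathcal J=q$. The ordering of the $|d_j|$ now forces $\mathcal J=\{1,\dots,q\}$ and $|d_i|\ge\gamma/2$ for $i\le q$. In particular, $t_{q-1}\ge t_q+\gamma^2/8$.

For $a\le q<j$ we have $|\lambda_a-\bar\lambda_j|\ge|\lambda_a|/2$, so (A.3) yields $\|\Psi\Theta\|_F\le18\xi$. Consequently $\|\Theta\|\le1/2$ and $\|V_{11}^{-1}\|\le2$. Also
$$\|\widehat N_\ell\|_{[q]}\le\|\Xi_\ell\|_{[q]}+\|\Theta^T\Lambda_\ell\Theta\|_F\le C\xi .$$

*Step 5: (A.2) for $t_q$.* Put $H_\ell=V_1^TA_\ell V_0$. The first $q$ rows of $A_\ell V_0=V_1H_\ell+V_0\widehat N_\ell$ give
$$\Lambda_\ell\Theta+B_\ell^TR=V_{11}H_\ell+\Upsilon_\ell,\qquad\Upsilon_\ell=\Theta\widehat N_\ell-(S_\ell-\Lambda_\ell)\Theta .$$
Let $y=\|\Psi\Theta\|+\beta$. Then $\|\Upsilon_\ell\|_F\le C\xi y/\gamma$ and $\|H_\ell\|\le Cy$. Multiplying by $\Phi_\ell$ and summing gives
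$$\mathcal E=\sum_\ell(\Phi_\ell V_{11}-V_{11}\widehat\Phi_\ell)H_\ell+V_{11}\sum_\ell\widehat\Phi_\ell H_\ell+\sum_\ell\Phi_\ell\Upsilon_\ell,\qquad\widehat\Phi_\ell=\operatorname{diag}\big(d_{i\ell}/|d_i|\big)_{i\le q}.$$

For the first sum, use $\big|\lambda_a/|\lambda_a|-d_i/|d_i|\big|\le2|\lambda_a-d_i|/|\lambda_a|$, together with (A.3) and $\sum_{i\le q}|d_i-\bar\lambda_i|^2\le\xi^2$. These give $\|\Phi_\ell V_{11}-V_{11}\widehat\Phi_\ell\|_F\le C\xi/\gamma$.

For the second sum, the criterion is stationary under rotations of columns $i\le q<j$ of $V$. This means $\sum_\ell(d_{i\ell}-d_{j\ell})(V^TA_\ell V)_{ij}=0$, that is,
$$\sum_\ell\widehat\Phi_\ell H_\ell=\operatorname{diag}(1/|d_i|)_{i\le q}\sum_\ell H_\ell\operatorname{diag}\widehat N_\ell .$$
This matrix has Frobenius norm at most $C\xi y/\gamma$.

Altogether, $\|\mathcal E\|_F\le C\xi y/\gamma\le C(\xi/\gamma)(\|\mathcal E\|_F+\beta)$. This gives (A.2) for small $c_k$. ∎

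## Appendix B. The Noise Block

In this appendix the sites and signals are deterministic and Conditions 1–4 hold. We assume that either $m$ is constant, in which case we put $\kappa=2$, or $m\to\infty$ and Condition 3(ii) holds. Put $\sigma=\kappa/2$. Constants may now also depend on the bounds in Condition 3.

Since $\rho^2\ge1/n$, we have $p(q+1)=o(n)$. If $m\to\infty$, we also have $mn^{1-\sigma}\to0$.

For a matrix $Y$ with rows $y_i$, let $\|Y\|_{(\kappa)}=(\sum_i|y_i|^\kappa)^{1/\kappa}$. This is at most $\|Y\|_\kappa$. We use two consequences of Burkholder's inequality for martingale differences $D_i$:
$$\Big\|\sum_iD_i\Big\|_{L^\kappa}^2\le C\sum_i\|D_i\|_{L^\kappa}^2,\qquad \mathbb E\max_a\Big|\sum_{i\le a}D_i\Big|^t\le C_t\sum_i\mathbb E|D_i|^t\quad(1<t\le2).\tag{B.1}$$

**Lemma B.1.** *For every deterministic matrix $Y$ with $n$ rows,*
$$\mathbb E\|Y^TE\|\le C\big(\|Y\|_F+\sqrt m\|Y\|+m^{1/\kappa}\|Y\|_{(\kappa)}\big).$$

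### Proof of Lemma B.1

Call the bracket $L_0$. By symmetrization we may assume that the entries of $E$ are symmetric. Let $\phi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $x\ge2L_0$, let
$$g(E)=\operatorname{tr}\phi\left(\frac1x\begin{pmatrix}0&Y^TE\\E^TY&0\end{pmatrix}\right).$$
Then $P(\|Y^TE\|>2x)\le\mathbb Eg(E)$.

For symmetric $H$ and $\Delta$ with $\Delta$ of rank at most two, Duhamel's formula bounds the $j$th derivative of $s\mapsto\operatorname{tr}e^{iu(H+s\Delta)}$ by $2|u|^j\|\Delta\|^j$. Fourier inversion of $1-\phi$ then gives $|\partial^jg/\partial E_{ia}^j|\le C(|y_i|/x)^j$ for $1\le j\le4$. So the even part of $g$, as a function of $E_{ia}$, differs from its quadratic Taylor polynomial by at most $C\min(w^2,w^4)\le Cw^\kappa$, where $w=|E_{ia}||y_i|/x$.

Replace the entries one at a time by those of a standard Gaussian matrix $E^*$. This changes $\mathbb Eg$ by at most $Cm\|Y\|_{(\kappa)}^\kappa/x^\kappa\le C(L_0/x)^\kappa$. Chevet's inequality gives $\mathbb E\|Y^TE^*\|\le\|Y\|_F+\sqrt m\|Y\|$. Gaussian concentration then gives
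$$\mathbb Eg(E^*)\le2m\,e^{-x^2/(8\|Y\|^2)}\le C(L_0/x)^4 .$$
Integrating over $x\ge2L_0$ completes the proof. ∎

**Lemma B.2.** *Let $m\to\infty$, and let $K_a$ be bounded symmetric matrices determined by $e_1,\dots,e_{a-1}$. Put $\zeta_a=e_a^TK_ae_a-\operatorname{tr}K_a$. If*
$$\Big(\sum_a\|K_a\|_F^2\Big)^{1/2}+\Big(\sum_a\|\operatorname{diag}K_a\|_\sigma^\sigma\Big)^{1/\sigma}=O_P(x_n),$$
*then $(\sum_a\zeta_a^2)^{1/2}+\max_a|\sum_{j\le a}\zeta_j|=O_P(x_n)$. The same holds with $o_P$ in place of $O_P$.*

### Proof of Lemma B.2

Split $\zeta_a=\zeta_a'+\zeta_a''$ according to the off-diagonal and diagonal parts of $K_a$. Let $\mathbb E_a$ be the expectation given $e_1,\dots,e_{a-1}$. Direct calculation and (B.1) give
$$\mathbb E_a\zeta_a'^2=2\|\operatorname{off}K_a\|_F^2,\qquad \mathbb E_a|\zeta_a'|^\kappa\le C\|K_a\|_F^\kappa,\qquad \mathbb E_a|\zeta_a''|^\sigma\le C\|\operatorname{diag}K_a\|_\sigma^\sigma .\tag{B.2}$$
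Stop just before the running version of the assumed quantity exceeds a given multiple of $x_n$. Then apply (B.1) with $t=2$ to $\zeta'$ and with $t=\sigma$ to $\zeta''$, and use that the $\ell^2$ norm is at most the $\ell^\sigma$ norm. ∎

**Lemma B.3.** *Let $G_\ell=\Pi G_\ell\Pi=W_\ell+J_\ell$ be deterministic and symmetric. Suppose that $\operatorname{rank}J_\ell\le C(q+1)$ and $\|J_\ell\|\le C\tau$, where $\tau\ge\rho$ and $p(q+1)\tau^2\to0$. Put*
$$\widetilde N_\ell=nU^TG_\ell U,\qquad T=\tfrac12\sum_\ell\|\widetilde N_\ell\|_F^2 .$$
*Then $\|\widetilde N_\ell\|=O_P(\sqrt m)$. If $m$ is constant, $T\to\chi^2_\nu$ in distribution. If $m\to\infty$, $(T-\nu)/(\sqrt k\,m)\to N(0,1)$ in distribution.*

### Proof of Lemma B.3

We drop the index $\ell$ when convenient. Using $|\langle W,J\rangle|\le\rho\|J\|_1$, the assumptions give
$$m\|J\|_F^2\to0,\qquad m\big|\langle G_\ell,G_{\ell'}\rangle-I(\ell=\ell')\big|\to0 .\tag{B.3}$$
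Since $\|W\|_t^t\le\rho^{t-2}$ for $t\ge2$, when $m\to\infty$ we also have
$$m\|G\|_4^4+m\|G\|_\kappa^\kappa\to0 .\tag{B.4}$$

*Step 1: whitening.* Write $\sqrt nU=\Pi EL$, so that $\|L\|^{-2}=\lambda_{\min}(E^T\Pi E/n)$. We have $\mathbb E\|(I-\Pi)E\|_F^2=m(q+1)=o(n)$. For constant $m$, the law of large numbers therefore gives $L\to I$ in probability.

For $m\to\infty$, let $E_i$ be the rows of $E$ and let $\phi(y)=\min(y^2,h^2)$. For unit vectors $x$, (B.1) gives $\mathbb E\phi(\langle E_i,x\rangle)\ge1-Ch^{2-\kappa}$. Symmetrization and the contraction principle give
$$\mathbb E\sup_{|x|=1}\Big|\frac1n\sum_i\big\{\phi(\langle E_i,x\rangle)-\mathbb E\phi(\langle E_i,x\rangle)\big\}\Big|\le Ch\sqrt{m/n}.$$
Taking $h$ large shows that $\|L\|=O_P(1)$.

*Step 2: operator norms.* By Lemma B.1 and $m(q+1)=O(p^{\kappa/2})$,
$$\|Y^TE\|=O_P(\sqrt p\,\|Y\|)\quad\text{whenever }\operatorname{rank}Y\le C(q+1).\tag{B.5}$$
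Apply this to an orthonormal basis of the range of $J$ to get $\|E^TJE\|=O_P(p\tau)$. The rank of $E^TJE$ is at most $C\{(q+1)\wedge m\}$, and $\{(q+1)\wedge m\}p\le2m(q+1)$. Hence
$$\|E^TJE\|_F^2=o_P(m).\tag{B.6}$$
The same bound holds for $\Pi J\Pi$ in place of $J$.

Next, $\mathbb E\|WE\|_F^2=m$, and Lemma B.1 gives $\mathbb E\|WE\|\le C$. By (B.1) and Minkowski's inequality,
$$\mathbb E\|WE\|_{(\kappa)}^\kappa\le Cm^\sigma\rho^{\kappa-2}.\tag{B.7}$$
Because $W$ has zero diagonal, decoupling (Vershynin, 2018, Section 6.1) gives $\mathbb E\|E^TWE\|\le4\mathbb E\|E^TWE'\|$ for an independent copy $E'$. Lemma B.1 with $Y=WE'$ bounds this by $C\sqrt m$. Since $\widetilde N=L^T(E^TWE+E^TJE)L$, we obtain $\|\widetilde N\|=O_P(\sqrt m)$.

For constant $m$ we now have $\widetilde N_\ell=E^TW_\ell E+o_P(1)$. The $\nu$ variables $e_a^TW_\ell e_a/\sqrt2$ and $e_a^TW_\ell e_j$, $a<j$, are uncorrelated with unit variance. Any fixed linear combination of them is a quadratic form with zero diagonal and operator norm $O(\rho)$.

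We use Theorem 5.2 of de Jong (1987) in the following form. A zero-diagonal quadratic form in independent standardized variables with uniformly integrable squares is asymptotically normal if its operator norm is negligible against its Frobenius norm. This proves $T\to\chi^2_\nu$.

From now on $m\to\infty$, and error terms are uniform in $a\le m$.

*Step 3: the Gram–Schmidt filtration.* Let $U_a=(u_1,\dots,u_{a-1})$, $P_a=U_aU_a^T$ and $\Pi_a=\Pi-P_a$. Let $n_a=\operatorname{rank}\Pi_a$, so that $n_a=n-a+O(q+1)$. Then $u_a=\Pi_ae_a/|\Pi_ae_a|$; if $\Pi_ae_a=0$, take any unit vector in the range of $\Pi_a$.

Put $\omega_a=|\Pi_ae_a|^2/n_a-1$. Lemma B.2 with $K_a=\Pi_a/n_a$ gives $\sum_a\omega_a^2=o_P(1)$. For symmetric $K$, let
$$K^\circ=\Pi_aK\Pi_a-n_a^{-1}\operatorname{tr}(\Pi_aK)\,\Pi_a .$$
This matrix is traceless and satisfies $\|K^\circ\|_t\le2\|K\|_t$ for $t\ge1$. Moreover,
$$n_au_a^TKu_a=\operatorname{tr}(\Pi_aK)+\frac{e_a^TK^\circ e_a}{1+\omega_a}.\tag{B.8}$$
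By the Cauchy–Schwarz inequality, the conclusion of Lemma B.2 is unchanged when each $\zeta_a$ is divided by $1+\omega_a$.

*Step 4: the diagonal entries.* Put $w_a=nu_a^TWu_a$ and $w_a^0=e_a^TWe_a$. The variables $(w_a^0)^2$ are independent with mean $2$ and bounded moments of order $\sigma>1$. So $|w^0|^2=2m+o_P(m)$.

The matrix $K_a=\Pi_aW\Pi_a-W$ has rank at most $2p$ and norm at most $2\rho$. Hence $\sum_a\|K_a\|_F^2=o(m)$ and
$$\sum_a\|K_a\|_\sigma^\sigma\le C(m^2+mq)\rho^\sigma=o(m^{\sigma/2}).$$
For the last bound, the inequality $(\sigma-1)(4-\sigma)\le\sigma$ gives $m^{4-\sigma}\rho^{2\sigma}\le(m\rho^{\kappa-2})^{4-\sigma}\to0$. Also $mq\rho^\sigma=q\rho\,m^{1/2}(m\rho^{\kappa-2})^{1/2}=o(m^{1/2})$.

Further, $\operatorname{tr}K_a=O((q+1)\rho)-n^{-1}\sum_{j<a}w_j$. So the vector of these traces has norm at most $o(\sqrt m)+(m/n)|w|$. Since $w_a=(1+o_P(1))(w_a^0+e_a^TK_ae_a)$, Lemma B.2 gives $|w-w^0|=o_P(\sqrt m)$. Together with (B.6) for $\Pi J\Pi$, this yields
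$$\frac12\sum_a\sum_\ell\widetilde N_{\ell,aa}^2=km+o_P(m).\tag{B.9}$$

*Step 5: a running trace.* Let $\bar G=\sum_\ell G_\ell^2$ and $y_a=\operatorname{tr}(\Pi_a\bar G)/n_a$. By (B.8),
$$y_{a+1}=y_a-\frac{e_a^T\bar G^\circ e_a}{(1+\omega_a)n_an_{a+1}} .$$
Lemma B.2 and (B.4) give $y_a=y_1+o_P(n^{-2})$. By (B.3) and $m(q+1)=o(n)$, it follows that
$$n\operatorname{tr}(P_a\bar G)=n(n_1y_1-n_ay_a)=k(a-1)+o_P(1).\tag{B.10}$$

*Step 6: the main martingale.* Put $M_a=n\sum_\ell G_\ell P_aG_\ell$ and $\zeta_a=e_a^TM_a^\circ e_a$. Then
$$M_a^\circ=\sum_\ell Y_{\ell a}Y_{\ell a}^T-c_a\Pi_a,\qquad Y_{\ell a}=\sqrt n\,\Pi_aG_\ell U_a ,$$
where $c_a=O_P(m/n)$ by (B.10). We claim that
$$\|M_a^\circ\|_F^2=k(a-1)+o_P(m),\qquad\|\operatorname{diag}M_a^\circ\|_\sigma^\sigma=o_P(m^{\sigma-1}).\tag{B.11}$$
The term $c_a\Pi_a$ is negligible in both, because $m=o(n)$ and $mn^{1-\sigma}\to0$.

For the first claim, let $K=G_\ell G_{\ell'}-I(\ell=\ell')\Pi/n$. By (B.3), (B.4) and Hölder's inequality, the quantities $\operatorname{tr}K$, $m\|K\|_F^2$ and $m\|K\|_\sigma^\sigma$ tend to zero. The off-diagonal entries of $E^TKE$ have second moment $\|K\|_F^2$, and its diagonal is controlled by Lemma B.2 applied to the symmetric part of $K$. Hence
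$$\|nU^TG_\ell G_{\ell'}U-I(\ell=\ell')I_m\|_F=\|L^TE^TKEL\|_F=o_P(\sqrt m).$$
Let the superscript $(a)$ denote the leading block of order $a-1$. Then
$$Y_{\ell a}^TY_{\ell'a}=(nU^TG_\ell G_{\ell'}U)^{(a)}-\widetilde N_\ell^{(a)}\widetilde N_{\ell'}^{(a)}/n .$$
The last term has Frobenius norm $O_P(m^{3/2}/n)=o_P(\sqrt m)$. The first claim now follows from $\|\sum_\ell Y_{\ell a}Y_{\ell a}^T\|_F^2=\sum_{\ell,\ell'}\|Y_{\ell a}^TY_{\ell'a}\|_F^2$.

For the second claim, write $Y_{\ell a}=\sqrt nG_\ell U_a-U_a\widetilde N_\ell^{(a)}/\sqrt n$. The first matrix consists of columns of $G_\ell EL$. Therefore, by (B.3) and (B.7),
$$\|Y_{\ell a}\|_{(\kappa)}^\kappa\le C\|L\|^\kappa\big(\|W_\ell E\|_{(\kappa)}^\kappa+\|J_\ell E\|_F^\kappa\big)+Cm\big(\|\widetilde N_\ell\|^2/n\big)^\sigma=o_P(m^{\sigma-1}).$$
Here we used $m^2n^{-\sigma}\le(mn^{1-\sigma})^2\to0$. This proves (B.11).

By (B.11) and Lemma B.2, the diagonal parts $\zeta_a''$ sum to $o_P(m)$. By (B.2), the off-diagonal parts satisfy
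$$\sum_a\mathbb E_a\zeta_a'^2=km^2+o_P(m^2),\qquad\sum_a\mathbb E_a|\zeta_a'|^\kappa=O_P(m^{1+\sigma})=o_P(m^\kappa).$$
These are the conditional variance and Lyapunov conditions of the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1). Hence
$$\sum_a\zeta_a\big/(\sqrt k\,m)\to N(0,1).\tag{B.12}$$

*Step 7: the recursion.* Let $T_a=\frac12\sum_\ell\|\widetilde N_\ell^{(a)}\|_F^2$ and $\Delta_a=T_a-ka(a-1)/2$. Then $\Delta_1=0$ and $\Delta_{m+1}=T-\nu$. We have
$$T_{a+1}-T_a=\tfrac12\sum_\ell\widetilde N_{\ell,aa}^2+nu_a^TM_au_a,\qquad\operatorname{tr}(\Pi_aM_a)=n\operatorname{tr}(P_a\bar G)-2T_a/n .$$
Use (B.8), (B.10) and $(a-1)(n-a)/n_a=a-1+o(1)$. They give
$$\Delta_{a+1}-\Delta_a=\Big(\frac12\sum_\ell\widetilde N_{\ell,aa}^2-k\Big)-\frac{2\Delta_a}{n_a}+\frac n{n_a}\frac{\zeta_a}{1+\omega_a}+o_P(1).\tag{B.13}$$
Summing and using (B.9), (B.11) and Lemma B.2 gives $\max_a|\Delta_a|\le O_P(m)+(2m/n_m)\max_a|\Delta_a|$. Thus $\max_a|\Delta_a|=O_P(m)$, and the terms $2\Delta_a/n_a$ sum to $o_P(m)$.

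Since $n/n_a\to1$ uniformly and $\sum_a\omega_a^2=o_P(1)$, Lemma B.2 now gives $T-\nu=\sum_a\zeta_a+o_P(m)$. The result follows from (B.12). ∎

## Appendix C. Proofs of the Results in Section 3

### Proof of Proposition 3.1

It suffices to find, in every subsequence, a further subsequence along which the conclusion holds. So we may assume that the limits in the conditions hold almost surely, and that $m$ is constant or tends to infinity. We condition on the sites and signals, and remove the conditioning at the end by dominated convergence.

The matrix $W_\ell-\Pi W_\ell\Pi$ has rank at most $2(q+1)$ and norm at most $2\rho$. So Lemma B.3 applies to $G_\ell=\Pi W_\ell\Pi$. For $q=0$, both statistics equal the resulting $T$.

For $q\ge1$, this application gives $\|N_\ell\|=O_P(\sqrt m)$. Since $B_\ell=L^TE^T(\sqrt n\,\Pi W_\ell Q)$, (B.5) gives $\beta=O_P(\sqrt p\,b)$. Condition 5 then implies $\sqrt q\,\delta=o_P(\gamma)$, so Lemma A.1 applies with probability tending to one. Its matrices are $\widetilde N_\ell=nU^TG_\ell U$, with
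$$G_\ell=\Pi W_\ell\Pi+n\sum_{i,j}\Pi W_iQF_{\ell ij}Q^TW_j\Pi .$$
These $G_\ell$ do not depend on the noise. They satisfy the assumptions of Lemma B.3 with $\tau=\rho+b^2/\gamma$, so $\tilde\delta=O_P(\sqrt m)$.

Put $\epsilon=\sqrt{pq}\,(1+b^2)/\gamma$. Since $(q\wedge m)p\le2qm$ and $p/q\le2m$, the right side of (A.1) is $O_P(m\epsilon^2+m\epsilon)=o_P(m)$. Thus the statistic equals $T+o_P(m)$.

When $m\to\infty$, the variable $(\chi^2_\nu-\nu)/(\sqrt k\,m)$ also converges to $N(0,1)$. In both cases the limit law is continuous, so the distribution functions converge uniformly. ∎

### Proof of Corollary 3.1

We have $b=O(1)$, and we may take $Q=Z(Z^TZ)^{-1/2}$. In case (a), $S_\ell=\sqrt n(M_\ell+o_P(1))$, and Conditions 4–6 follow.

In case (b), $\|M_\ell\|\le\sqrt n\rho=O(1)$. So $\lambda=O(1)$, and Condition 4 holds. Let $Z_0=(z_1,\dots,z_q)$, and let $K$ be one of the listed matrices. For $a\ne j$,
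$$\mathbb E(z_a^TKz_j)^2\le\|\operatorname{Cov}(z_a)\|\,\|\operatorname{Cov}(z_j)\|\,\|K\|_F^2\le C .$$
So $Z_0^TKZ_0$ is within $O_P(q)$ of its diagonal expectation in Frobenius norm. Centering changes $K$ by a matrix of rank at most two and norm $O(n^{-1/2})$. This changes $Z_0^TKZ_0$ by $O_P(q/\sqrt n)$ in the trace norm. Hence
$$\|Z^TZ/n-I\|_F=O_P(q/\sqrt n),\qquad\|S_\ell-\sqrt nM_\ell\|_F=O_P(q).$$
Since $q=o(\sqrt n\lambda)$, we get $\gamma=\sqrt n\lambda(1+o_P(1))$ and $\eta=o_P(\gamma)$. Conditions 5 and 6 follow, and Condition 3(ii) is immediate. ∎

### Proof of Corollary 3.2

Condition on the signal paths. Let $v_\ell$ be the volume of the ring $\{r_{\ell-1}<|\mathbf u|\le r_\ell\}$. For bounded measurable $\phi$ and $\psi$,
$$\frac1{n^2h^d}\sum_{i\ne j}f_\ell(\mathbf s_i-\mathbf s_j)\phi(\mathbf s_i)\psi(\mathbf s_j)\to v_\ell\int\phi\psi\,\pi^2$$
in probability. Indeed, the mean converges by continuity of translations in $L^2$, and the variance is $O(n^{-1}+n^{-2}h^{-d})$.

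By Chernoff's bound, all row sums of the kernel matrices are at most $Cnh^d$ with probability tending to one. Taking $\phi=\psi=1$ therefore gives $\rho=O_P(h^{d/2})$.

Taking $\phi$ and $\psi$ among $1,z_1,\dots,z_q$ gives $S_\ell/(nh^{d/2})\to\sqrt{v_\ell}\,S_\infty$, for a positive definite $S_\infty$ that does not depend on $\ell$. These limits commute. So $\gamma$ is of order $nh^{d/2}$, $\eta=o_P(\gamma)$ and $(1+b^2)/\gamma=O_P(h^{d/2})$. Conditions 3–6 follow from $ph^d\to0$. ∎

### Proof of Proposition 3.2

**(a)** Sufficiency follows from Proposition 3.1. Conversely, suppose $t_0\to\chi^2_\nu$, and put $G_\ell=\Pi W_\ell\Pi$. Since $\|G_\ell\|_F\le1$ and $|\operatorname{tr}G_\ell|\le1$, the matrices $E^TG_\ell E$ are tight, and
$$t_0=\tfrac12\sum_\ell\|E^TG_\ell E\|_F^2+o_P(1).$$
The variable $e_1^TG_\ell e_1$ is $\pm\|G_\ell\|\chi_1^2$ plus an independent tight term. If $\|G_\ell\|$ did not tend to zero, the limit of $t_0$ would have tail at least $ce^{-C\sqrt x}$. This is impossible, so $\|G_\ell\|\to0$.

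Along a subsequence, $t_0$ therefore converges to $\sum_{i\le\nu}Y_i^2$ for independent $Y_i\sim N(\mu_i,v_i)$. The $v_i$ are the eigenvalues of $\lim(\langle G_\ell,G_{\ell'}\rangle)_{\ell,\ell'}$, each repeated $m(m+1)/2$ times. Equating logarithmic derivatives of the Laplace transforms gives
$$\sum_i\Big\{\frac{v_i}{1+2xv_i}+\frac{\mu_i^2}{(1+2xv_i)^2}\Big\}=\frac\nu{1+2x}.$$
The residues at $x=-1/2$ show that every $v_i$ equals $1$. So $\|W_\ell-G_\ell\|_F^2=1-\|G_\ell\|_F^2\to0$, and hence $\rho\to0$.

**(b)** Here $W=K/\sqrt n$, where $K$ swaps the two sites of each pair. Let the noise be Gaussian. Let each signal be constant on pairs, with independent standard Gaussian values. Then $KQ=Q$, $S_1=\sqrt nI$ and $B_1=0$, and sufficiency follows from Proposition 3.1.

Since $\|N_1\|\le\sqrt n$, we have exactly $t_q=\frac n2\operatorname{tr}(PKPK)$ with $P=UU^T$. This $P$ is a uniformly distributed projection of rank $m$ in a space of dimension $n'=n-q-1$. On that space, $K$ is an involution with trace $-(q+1)$.

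By invariance, $\mathbb EP_{ij}P_{uv}=\theta_1\delta_{ij}\delta_{uv}+\theta_2(\delta_{iu}\delta_{jv}+\delta_{iv}\delta_{ju})$ in Kronecker notation. The identities $\operatorname{tr}P=\operatorname{tr}P^2=m$ determine $\theta_1$ and $\theta_2$, and give
$$\mathbb Et_q=\frac{nm\,\{n'(m+1)-2+(1-m/n')(q+1)^2\}}{2(n'-1)(n'+2)} .$$
We have $m/n'\le1/3$ and $(n'-1)(n'+2)\le n'(n-q)$. Hence
$$\Delta:=\mathbb Et_q-\nu\ge\frac{m(m+1)q}{2n}+\frac{m(q+1)^2}{12n}\ge\frac{mpq}{12n}.$$

The gradient of $t_q$ with respect to rotations of $P$ has squared norm at most $4n^2\|PKP\|_F^2=8nt_q$. The Poincaré inequality on $SO(n')$ states that $\operatorname{Var}g\le(C/n')\,\mathbb E|\nabla g|^2$ (see Meckes, 2019). It gives $\operatorname{Var}t_q\le C(\nu+\Delta)$.

If $t_q$ is calibrated, its median is $\nu+O(m)$. A median is within one standard deviation of the mean, so $\Delta=O(m)$. Then $(t_q-\nu)/m$ is bounded in $L^2$, and all its limit laws are centered. So $\Delta/m\to0$, which forces $pq/n\to0$.

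**(c)** Take $n$ divisible by four. Pair half of the sites as above and leave the others without neighbors. Let each noise value be a standard Gaussian variable plus an independent spike. The spike equals $\pm\sqrt n$, with a symmetric sign, with probability $1/(nm)$, and is zero otherwise. The absolute moment of order $\kappa$ is $O(1+n^{\kappa/2-1}/m)=O(1)$. Rescaling to unit variance does not change $t_0$.

With probability tending to $1/(2e)$, there is exactly one spike and it is at an isolated site. Condition on this event and on the position $i$ of the spike. We may assume that the spike is positive and lies in column $m$.

Use the notation of Lemma B.3 for the Gaussian part $E$. Let $\varepsilon_i$ be the $i$th coordinate vector, and put $w_0=\Pi_me_m$ and $w=w_0+\sqrt n\,\Pi_m\varepsilon_i$. Then
$$t_0=T_m+\frac{n^2(w^TWw)^2}{2|w|^4}+\frac{n^2|U_m^TWw|^2}{|w|^2}.$$
With $w_0$ in place of $w$, this is the Gaussian statistic $T$. By Step 4 and (B.13), its last two terms are then $o_P(m)$ and $m+o_P(m)$.

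Now $\Pi_m\varepsilon_i=\varepsilon_i-v$, where $v=\mathbf 1/n+P_m\varepsilon_i$. We have $W\varepsilon_i=0$, and $\mathbb E|P_m\varepsilon_i|^2\le m/n$ by exchangeability. It follows that
$$|w|^2=2n(1+o_P(1)),\qquad n|U_m^TWv|\le\sqrt2+\|\widetilde N\|\,|P_m\varepsilon_i|=o_P(\sqrt m).$$
It also follows that $nv^TWv=o_P(\sqrt m)$. Conditioning on the first $m-1$ columns gives $\sqrt n\,w_0^TWv=o_P(1)$. So the spike has a negligible effect on the two numerators and doubles $|w|^2$. Thus $t_0=T-m/2+o_P(m)$ on the conditioning event.

Let $\Phi$ be the standard normal distribution function. We conclude that
$$\liminf P(t_0-\nu\le-xm)\ge\Phi(1/2-x)/(2e).$$
For large $x$ this exceeds $\Phi(-x)$, so $t_0$ is not calibrated.

**(d)** We use the usual second moment argument for spiked models; compare Onatski et al. (2013). Let the signal have correlation $\lambda$ within pairs and be independent across pairs. Let $v$ be the first column of $\Omega$. The normalized sums and differences within pairs are independent, with laws $N(0,I\pm\lambda vv^T)$.

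Draw $v$ and $v'$ independently and uniformly from $\{\pm p^{-1/2}\}^p$. For large $n$, the mixture likelihood ratio has second moment under $q=0$ equal to
$$\mathbb E\big(1-\lambda^2\langle v,v'\rangle^2\big)^{-n/2}\le\mathbb Ee^{n\lambda^2\langle v,v'\rangle^2}\le(1-2n\lambda^2/p)^{-1/2}\to1 .$$
So the total variation distance between the null and the mixture tends to zero.

**(e)** Take $n$ divisible by $36$ and sites with distinct pairwise differences. Any graph on these sites then arises from a symmetric indicator kernel. Let $f_1$ join the first half of the sites into cliques of size nine. Let $f_2$ match the first half with the second half.

The first signal is $+1$ on half of the cliques, $-1$ on the other cliques, and $0$ elsewhere. The second signal is its image under the matching. The noise is Gaussian. With $a=4\sqrt n$,
$$S_1=\begin{pmatrix}a&0\\0&0\end{pmatrix},\qquad S_2=\begin{pmatrix}0&a/4\\a/4&0\end{pmatrix},\qquad B_1=B_2=0 .$$
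So $\rho=4/\sqrt n$, $\gamma=\sqrt n$ and $b=0$, and Conditions 1–5 hold. With probability tending to one, $N=(N_1,N_2)$ satisfies $0<|N|\le a/8$.

Let the columns of $V$ be $(x_j,y_j,z_j)^T$, and put $s^2=1-\sum_jx_j^4$ and $w^2=1-\sum_jz_j^4$. Then $\sum_jx_j^2y_j^2\le s^2$, $\sum_jx_j^2z_j^2\le s^2$ and $\sum_jy_j^2z_j^2\le w^2$. By the Cauchy–Schwarz inequality, the criterion satisfies
$$\sum_j\big\{(ax_j^2+N_1z_j^2)^2+(ax_jy_j/2+N_2z_j^2)^2\big\}\le a^2+|N|^2-\big(a^2s^2/2-a|N|sw+|N|^2w^2\big).$$
The last bracket is a positive definite form in $(s,w)$, and $V=I$ attains the value $a^2+|N|^2$. So every maximizer is a signed permutation. The second signal has both diagonal entries equal to zero and is ranked last. Hence $t_2=0$. ∎

### Proof of Proposition 3.3

Let $q\ge1$. By Lemma A.1 and Proposition 3.1, with probability tending to one, every $r<q$ satisfies
$$t_r\ge t_{q-1}\ge t_q+\gamma^2/8=\nu+O_P(m)+\gamma^2/8 .$$
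The degrees of freedom for $t_r$ are at most $\nu+kpq$. The $1-e^{-x}$ quantile of $\chi^2_j$ is at most $j+2\sqrt{jx}+2x$ (Laurent and Massart, 2000). With $x=\log(1/\alpha_n)$, all the thresholds are therefore at most
$$\nu+C(pq+p\sqrt x+x)=\nu+o_P(\gamma^2).$$
Thus $P(\hat q<q)\to0$, which is trivial for $q=0$. By Proposition 3.1, the test at $r=q$ accepts with probability tending to $1-\alpha$. ∎

## References

Bachoc, F., Genton, M. G., Nordhausen, K., Ruiz-Gazen, A. and Virta, J. (2020). Spatial blind source separation. *Biometrika* 107, 627–646.

Bao, Z., Pan, G. and Zhou, W. (2015). The logarithmic law of random determinant. *Bernoulli* 21, 1600–1628.

Cardoso, J.-F. (1994). Perturbation of joint diagonalizers. Technical report, Télécom Paris.

Chang, J., He, J., Li, W. and Lin, C. (2026). An adaptive $L_2$-type test for high-dimensional white noise. arXiv:2609.33418.

Chatterjee, S. (2006). A generalization of the Lindeberg principle. *Ann. Probab.* 34, 2061–2076.

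de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields* 75, 261–277.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Kuleshov, V., Chaganty, A. T. and Liang, P. (2015). Tensor factorization via matrix factorization. arXiv:1501.07320.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28, 1302–1338.

Li, Z., Lam, C., Yao, J. and Yao, Q. (2019). On testing for high-dimensional white noise. *Ann. Statist.* 47, 3382–3412.

Meckes, E. S. (2019). *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press.

Muehlmann, C., Bachoc, F., Nordhausen, K. and Yi, M. (2020, 2024). Test of the latent dimension of a spatial blind source separation model. arXiv:2011.01711v1; *Statist. Sinica* 34, 837–865.

Nordhausen, K., Oja, H., Filzmoser, P. and Reimann, C. (2015). Blind source separation for spatial compositional data. *Math. Geosci.* 47, 753–770.

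Onatski, A., Moreira, M. J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. *Ann. Statist.* 41, 1204–1231.

Vershynin, R. (2011). Spectral norm of products of random and deterministic matrices. *Probab. Theory Related Fields* 150, 471–509.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Virta, J. and Nordhausen, K. (2021). Determining the signal dimension in second order source separation. *Statist. Sinica* 31, 135–156.

Zhang, B., Hao, S. and Yao, Q. (2022). Blind source separation over space. arXiv:2201.02023.
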